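# A short proof that Bonnet's theorem on initial intervals is equivalent to ATR₀

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frittaion and Marcone proved that, over ACA₀, the system ATR₀ is equivalent to Bonnet's theorem that a countable scattered partial order with no infinite antichain has countably many initial intervals. Their proof applies a lightface perfect tree theorem infinitely often inside a coded ω-model of Σ¹₁ dependent choice. We replace this by one application of the ordinary perfect tree theorem and a short argument in ACA₀. We also shorten the reversal and give short proofs of their other main results.

## 1. Introduction

Bonnet [1] proved that a countable partial order has countably many initial intervals if and only if it is scattered and has no infinite antichain. Frittaion and Marcone determined the strength of the hard direction.

**Theorem 1** (Frittaion–Marcone [5, Theorem 4.8]). *Over ACA₀, the following are equivalent.*

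1. *ATR₀.*
2. *Every scattered partial order with no infinite antichain has countably many initial intervals.*
3. *Every scattered linear order has countably many initial intervals.*

The equivalence of (1) and (3) is essentially due to Clote [2].

**The previous proof.** The only proof of (1)⇒(2) known to me is that of [5]. It repeatedly splits a suborder with uncountably many initial intervals into the points below, above and incomparable with a chosen point. The obstacle is that "has uncountably many initial intervals" is not arithmetical. To carry out the recursion, the authors use:

- a lightface system $\mathrm{ATR}_0^X$ and a perfect tree theorem for it;
- Σ¹₁ choice;
- a countable coded ω-model of Σ¹₁-DC₀ together with $\mathrm{ATR}_0^X$.

At every step they find new perfect trees inside this model.

**What is new.** We keep one perfect tree throughout and use it to define an *arithmetical* notion of largeness. This removes all three ingredients, and it proves a sharper statement. Here $T(P)$ is the tree of approximations to initial intervals, defined in Section 2.

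**Theorem 2** (ACA₀). *If $T(P)$ has a perfect subtree and $P$ has no infinite antichain, then $\mathbb Q$ embeds in $P$.*

The argument of [5] gives this statement in ATR₀, and [5, Lemma 4.9] gives its restriction to linear orders in RCA₀. To my knowledge, its provability in ACA₀ is new. It shows that all the order theory in Bonnet's theorem can be done in ACA₀.

The three-way splitting is the one used in [5, Lemma 4.6]. The use of somewhere dense sets is modelled on Erdős and Rado's proof of $\eta\to(\aleph_0,\eta)^2$ [3], which Frittaion and Patey formalized in ACA₀ [6, Theorem 2.4]. No result of these papers is assumed.

Section 3 proves Theorem 2 and (1)⇒(2). Section 4 proves (3)⇒(1), using the same linear order as [5] with a shorter verification. As (2)⇒(3) is trivial, this proves Theorem 1. Section 5 is independent of Sections 3 and 4 and treats the remaining main results of [5].

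## 2. Definitions and textbook facts

Our definitions are those of [5]. A partial order $(P,\preceq)$ has domain $P\subseteq\mathbb N$. We write $x\perp y$ if $x$ and $y$ are incomparable. An *antichain* is a set of pairwise incomparable elements, and an *initial interval* is a downward closed set. The order is *scattered* if $\mathbb Q$ does not embed in it. It has *countably many initial intervals* if some sequence of sets $(I_n)_{n\in\mathbb N}$ includes every initial interval.

We write $\sigma\sqsubseteq\tau$ if the string $\sigma$ is a prefix of $\tau$. A node $\tau$ of a binary tree $T$ is *splitting* if $\tau0,\tau1\in T$. The tree is *perfect* if it is nonempty and every node has a splitting extension.

Let $T(P)$ be the tree of binary strings $\sigma$ such that, for all $x,y<|\sigma|$,

- $\sigma(y)=1$ implies $y\in P$;
- $\sigma(y)=1$ and $x\preceq y$ imply $\sigma(x)=1$.

Its paths are exactly the characteristic functions of initial intervals.

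The proof of Theorem 1 quotes only two standard characterizations of ATR₀. Both are also used in [5], and neither concerns orders.

**Fact A** (perfect tree theorem, [8, Theorem V.5.5]). ATR₀ proves that for every binary tree $T$, either some sequence includes all paths of $T$, or $T$ has a perfect subtree.

**Fact B** ([8, Theorem V.5.2]). Over RCA₀, ATR₀ is equivalent to the following statement. For every sequence of trees $T_i\subseteq\mathbb N^{<\mathbb N}$, each with at most one path, the set $\{i: T_i\text{ has a path}\}$ exists.

## 3. The forward direction

*Proof of Theorem 2.* Fix a perfect tree $T\subseteq T(P)$. The letters $\sigma,\tau$ range over $T$. Put
$$F(\sigma)=\{\,|\tau| : \tau\sqsupseteq\sigma\text{ is a splitting node of }T\,\}.$$
This is a nonempty subset of $P$, and it shrinks as $\sigma$ is extended. Call $X\subseteq P$ *large*, with *witness* $\sigma$, if
$$X\cap F(\tau)\neq\emptyset\quad\text{for all }\tau\sqsupseteq\sigma .$$
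Then $P$ is large, and supersets of large sets are large. We need two more properties.

**(a)** *If $X\cup X'$ is large, then $X$ or $X'$ is large.*

Suppose neither is. Any $\sigma$ can be extended so that $F$ misses $X$, and then extended further so that $F$ also misses $X'$. So no $\sigma$ is a witness for $X\cup X'$.

**(b)** *Every large $X$ contains a point $x$ such that $\{y\in X: x\not\preceq y\}$ and $\{y\in X: y\not\preceq x\}$ are both large.*

Let $\sigma$ be a witness for $X$. Choose a splitting node $\tau\sqsupseteq\sigma$ with $x=|\tau|\in X$. If $y\in F(\tau0)$, then some node of $T$ has value $0$ at $x$ and $1$ at $y$, so $x\not\preceq y$. If $y\in F(\tau1)$, then some node has value $1$ at $x$ and $0$ at $y$, so $y\not\preceq x$. Hence $\tau0$ and $\tau1$ are witnesses for the two sets.

*Removing incomparability.* For finite $A\subseteq P$ let
$$A^\perp=\{y\in P: y\perp a\text{ for all }a\in A\}.$$
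Start with $A=\emptyset$. As long as possible, add to $A$ a point of $A^\perp$ in such a way that $A^\perp$ remains large. Since $P$ has no infinite antichain, this process stops. At that point $Y=A^\perp$ is large, but $\{y\in Y:y\perp x\}$ is not large for any $x\in Y$.

For subsets of $Y$, property (a) therefore lets us discard the points incomparable with $x$ from both sets in (b). This gives:

**(c)** *Every large $X\subseteq Y$ contains a point $x$ such that $\{y\in X:y\prec x\}$ and $\{y\in X:x\prec y\}$ are both large.*

*The embedding.* Adjoin a least point $-\infty$ and a greatest point $+\infty$ to $P$, and write $Y(u,v)=\{y\in Y:u\prec y\prec v\}$. Set $e(0)=-\infty$ and $e(1)=+\infty$.

Suppose $e$ is defined on the multiples of $2^{-n}$ in $[0,1]$, and $Y(e(p),e(q))$ is large for all consecutive multiples $p<q$. Let $e((p+q)/2)$ be a point given by (c) for $X=Y(e(p),e(q))$. It lies strictly between $e(p)$ and $e(q)$, and the hypothesis now holds for $n+1$. Thus $e$ embeds the dyadic rationals of $(0,1)$, a copy of $\mathbb Q$, in $P$.

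*Formalization.* Largeness is arithmetical in $X$ and $T$. Hence the sets
$$\{A\text{ finite}: A^\perp\text{ is large}\}\qquad\text{and}\qquad\{(u,v):Y(u,v)\text{ is large}\}$$
exist in ACA₀. If we always choose the numerically least suitable point, both constructions are ordinary recursions on numbers with these sets as parameters. ∎

*Proof of Theorem 1, (1)⇒(2).* Let $P$ be scattered with no infinite antichain. By Theorem 2, $T(P)$ has no perfect subtree. By Fact A, some sequence includes all its paths, that is, all initial intervals of $P$. ∎

## 4. The reversal

The *Kleene–Brouwer order* is the linear order on $\mathbb N^{<\mathbb N}$ in which $\sigma<_{KB}\tau$ if $\sigma$ properly extends $\tau$, or if $\sigma$ has the smaller entry at the first place where they differ. A *tail* of a tree $T$ is a nonempty upward closed subset of $(T,\le_{KB})$ with no least element.

**Lemma 3** (ACA₀). *The tails of $T$ are exactly the sets*
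$$J_f=\{\sigma\in T:\exists n\ (f{\restriction}n\le_{KB}\sigma)\},$$
*where $f$ is a path of $T$.*

*Proof.* Each $J_f$ is a tail, because the sequence $f{\restriction}n$ is strictly decreasing.

Conversely, a tail $J$ is closed under prefixes. Walk from the root, always moving to the leftmost child in $J$. If the walk reaches $\rho$, then every $\sigma\in J$ with $\sigma<_{KB}\rho$ properly extends $\rho$. Otherwise a prefix of $\sigma$ would have offered a move further left.

Since $J$ has no least element, the walk never stops. It gives a path $f$ with $J_f\subseteq J$. No $\sigma\in J$ properly extends $f{\restriction}|\sigma|$, so $f{\restriction}|\sigma|\le_{KB}\sigma$. Hence $J=J_f$. ∎

*Proof of Theorem 1, (3)⇒(1).* We verify the statement in Fact B. Let each $T_i$ have at most one path, and hence at most one tail. Let $L=T_0+T_1+\cdots$ be the ordered sum of their Kleene–Brouwer orders.

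Suppose $e$ embeds $\mathbb Q$ in $L$. Take the least $i$ such that $e(q)\in T_i$ for some $q$, and fix such a $q$. Then $e$ maps $(-\infty,q]$ into $T_i$. The upward closures in $T_i$ of the images of $(q-1,q]$ and $(q-2,q]$ are tails. Only the second contains $e(q-1)$, so they are distinct. This contradiction shows that $L$ is scattered.

By (3), some sequence $(I_n)$ includes all initial intervals of $L$. Every tail $J$ of $T_i$ has the form $T_i\setminus I_n$, because $T_0+\dots+T_{i-1}+(T_i\setminus J)$ is an initial interval. By Lemma 3,
$$T_i\text{ has a path}\iff\exists n\,(T_i\setminus I_n\text{ is a tail of }T_i).$$
The right side is arithmetical, so the required set exists. ∎

This completes the proof of Theorem 1.

## 5. The other main results of Frittaion and Marcone

Two elements are *compatible* if they have a common upper bound. A *strong antichain* is a set of pairwise incompatible elements. An *ideal* is an initial interval that contains a common upper bound of any two of its elements. A *well-partial order* is one in which every infinite sequence $(p_t)$ has $p_t\preceq p_u$ for some $t<u$.

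The following is immediate in RCA₀.

**(†)** *If $P$ is the union of $k$ ideals, then two elements are compatible if and only if one of these ideals contains both. In particular, strong antichains have at most $k$ elements.*

### 5.1 Finite unions of ideals

Statement (3) below is a theorem of Erdős and Tarski [4], and (5) is due to Bonnet [1].

**Theorem 4** ([5, Theorem 4.5]). *Over RCA₀, the following are equivalent.*

1. *ACA₀.*
2. *Every partial order with a finite bound on the size of its strong antichains is a finite union of ideals.*
3. *Every partial order with no infinite strong antichain has such a bound.*
4. *Every partial order with no infinite strong antichain is a finite union of ideals.*
5. *In a partial order with no infinite antichain, every initial interval is a finite union of ideals.*
6. *Every well-partial order is a finite union of ideals.*

*Proof.* The implications (4)⇒(2) and (4)⇒(5)⇒(6) are immediate, and (4)⇒(3) follows from (†).

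(1)⇒(4). We use the standard notion of an atom from forcing. Call $z$ an *atom* if any two elements above $z$ are compatible. For an atom $z$, the elements compatible with $z$ form an ideal $A_z$.

Every $x$ lies below an atom. Otherwise put $x_0=x$ and recursively choose incompatible $x_{n+1},y_n\succeq x_n$. The $y_n$ then form an infinite strong antichain.

Now choose pairwise incompatible atoms one at a time, for as long as possible. This stops at a finite set $S$. Every atom, and hence every element, is compatible with a member of $S$. So $P=\bigcup_{z\in S}A_z$. All the conditions used are arithmetical.

For the reversals, fix an injection $f:\mathbb N\to\mathbb N$. Over RCA₀, ACA₀ is equivalent to the existence of the range of every such $f$ [8, Lemma III.1.3].

(2)⇒(1). As in [5], take an antichain $\{a_n:n\in\mathbb N\}$ below a point $c$, and a chain $b_0\prec b_1\prec\cdots$. Put $a_n\prec b_m$ if $n=f(k)$ for some $k<m$, and add no other relations. Strong antichains have at most two elements. Moreover, $n$ is in the range of $f$ exactly when $a_n$ and $b_0$ are compatible. By (2) and (†), the range exists.

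(3)⇒(1) and (6)⇒(1). One order serves for both. Suppose that the range of $f$ does not exist. On $P=\{(n,i):i\le n\}$ put
$$(n,i)\prec(m,j)\iff\exists k\,\bigl(n<k\le m\text{ and }f(k)<f(n)\bigr).$$
This is a strict partial order, since the condition implies $n<m$ and persists as $m$ grows. The device of taking $n+1$ copies of $n$ is from [5, 7].

Call $n$ *true* if $f(k)>f(n)$ for all $k>n$. Minimizing $f$ on $[N,\infty)$ gives a true $n\ge N$. For true $n$, the $n+1$ points $(n,i)$ are maximal, so they form a strong antichain. Thus $P$ has arbitrarily large finite strong antichains, and by (†) it is not a finite union of ideals.

To refute (3) and (6), it remains to show that $P$ is a well-partial order. Suppose $p_t=(n_t,i_t)$ satisfies $p_t\not\preceq p_u$ for all $t<u$. The $p_t$ are distinct, so $\{n_u:u>t\}$ is unbounded for each $t$. Hence every $n_t$ is true. Given $y$, search for $t$ with $f(n_t)>y$. Then $y$ is in the range of $f$ if and only if $y\in\{f(0),\dots,f(n_t)\}$. So the range exists by Δ⁰₁ comprehension, a contradiction. ∎

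### 5.2 The converses

**Theorem 5** ([5, Section 5]).

1. *RCA₀ proves that a partial order with countably many initial intervals is scattered.*
2. *WKL₀ proves that a partial order with an infinite antichain has an initial interval that is not a finite union of ideals, and that it does not have countably many initial intervals.*
3. *Both assertions in (2) fail in the ω-model of computable sets, so neither is provable in RCA₀.*

*Proof of (1).* Let $e:\mathbb Q\to P$ be an embedding and let $(I_n)$ be any sequence of sets. Define nested rational intervals $[p_s,q_s]$ with midpoints $r_s$, starting from $[0,1]$. Pass from $[p_s,q_s]$ to its right third if

- $s=2x$ with $x\in P$ and $x\preceq e(r_s)$, or
- $s=2n+1$ and $e(r_s)\notin I_n$.

Otherwise pass to its left third.

Let $I=\{x\in P:\exists s\ x\preceq e(p_s)\}$. This initial interval exists, because it equals $\{x\in P:x\preceq e(r_{2x})\}$. It differs from $I_n$ at $e(r_{2n+1})$. ∎

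*Proof of (2).* This is the compactness argument of [5]. Let $D=\{d_0<d_1<\cdots\}$ be an antichain, listed in numerical order, and let $E\subseteq D$. Consider the tree of those $\sigma\in T(P)$ such that, for all $d,x<|\sigma|$ with $d\in D$,
$$\sigma(d)=1\iff d\in E,\qquad\text{and}\qquad d\prec x\implies\sigma(x)=0.$$
It has a node of each length $k$, given by the downward closure of $E\cap[0,k)$. A path gives an initial interval $I$ such that $I\cap D=E$ and every member of $E$ is maximal in $I$.

If $E=D$, then $D$ is an infinite strong antichain of $I$, so $I$ is not a finite union of ideals by (†). Given a sequence $(I_n)$, the choice $E=\{d_n:d_n\notin I_n\}$ makes $I$ differ from every $I_n$. ∎

*Proof of (3).* It suffices to find a computable partial order with an infinite computable antichain in which every computable initial interval is the downward closure of a finite set. Such closures are uniformly computable and are finite unions of computable ideals.

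We use the diagonalization of [5, Lemma 5.11], whose details are credited there to Igusa. We carry it out inside a fixed lexicographic order, which makes transitivity automatic.

Order the symbols $\ell,*,r,w$ by $\ell<*<r$, with $w$ incomparable with the others. For distinct words $\sigma,\tau$ over $\{\ell,r,w\}$, put $\sigma\prec\tau$ if, at the first place where $\sigma*$ and $\tau*$ differ, $\sigma*$ has the smaller symbol. All extensions of $\rho\ell$ lie below $\rho$, and all extensions of $\rho r$ lie above $\rho$.

Let $(\varphi_e)$ be a standard enumeration of the partial computable functions on words. Define a word $g_s$ of length $s$ by recursion on $e<s$:
$$g_s(e)=\begin{cases}\ell&\text{if }\varphi_e(g_s{\restriction}e)\text{ halts within }s\text{ steps with value }1,\\ r&\text{if it halts within }s\text{ steps with value }0,\\ w&\text{otherwise.}\end{cases}$$
Let $P$ be the set of all prefixes of the words $g_s$. By induction on $e$, the word $g_s{\restriction}e$ is eventually constant. So the $g_s$ converge to an infinite word $g$. Every prefix of $g$ lies in $P$ and is extended by all but finitely many members of $P$.

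Let $Z$ be an infinite computable set of indices of the empty function. For $s<t$ in $Z$, the first difference between $g_s*$ and $g_t*$ involves $w$. Indeed, at a place $e<s$ both words consult the same computation, and at place $s$ we have $g_t(s)=w$. So $\{g_s:s\in Z\}$ is an infinite computable antichain.

Suppose $\varphi_e$ agrees on $P$ with the characteristic function of an initial interval $I$, and let $\rho=g{\restriction}e$.

- If $\rho\notin I$, then $g(e)=r$. All but finitely many points lie above $\rho$, so $I$ is finite.
- If $\rho\in I$, then $g(e)=\ell$. All but finitely many points lie below $\rho$, so $I$ is the downward closure of $\rho$ and finitely many other points.

Finally, $P$ is an infinite computably enumerable set. Transporting its order along a computable bijection $\mathbb N\to P$ gives the required computable partial order. ∎
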